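\documentclass{amsart}

\title{Maximal determinacy for class games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\of}{\subseteq}
\newcommand{\set}[1]{\{\,{#1}\,\}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\GBC}{\ensuremath{\mathrm{GBC}}}
\newcommand{\KM}{\ensuremath{\mathrm{KM}}}
\newcommand{\ETR}{\ensuremath{\mathrm{ETR}}}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Add}{Add}
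\DeclareMathOperator{\Con}{Con}

\begin{document}

\begin{abstract}
A class game can be determined only if its truncations to $V_\lambda$ are determined for a closed unbounded class of $\lambda$. The most one can ask of class games is therefore that this necessary condition be sufficient. We prove that this principle of maximal determinacy is equivalent over G\"odel-Bernays set theory \GBC\ to a strategic form of the tree property for $\Ord$, that under $V=L$ it is equivalent to the weak compactness of $\Ord$, and that it is equiconsistent with the scheme asserting an $n$-Mahlo cardinal for each $n$. The main step concerns one of its simplest consequences, that every coherent sequence on $\Ord$ has a thread. Over \GBC\ this alone implies every $\Pi^1_2$ assertion that \ZFC\ proves to hold at inaccessible cardinals. In particular it implies Borel determinacy for class games, which is beyond the reach of Kelley-Morse set theory. We also show that every model of \ZFC\ has a definable coherent sequence on $\Ord$ with no definable thread, and that every model of $V=\HOD$ has a definable $\Ord$-Suslin tree.
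\end{abstract}

\maketitle

\section{Introduction}

\noindent Infinite games have become a standard way to measure second-order set theories. Gitman and Hamkins~\cite{GH17} showed that clopen determinacy for class games is equivalent over \GBC\ to the principle \ETR\ of elementary transfinite recursion, and that open determinacy follows from $\Pi^1_1$-comprehension. They asked what is needed to prove Borel determinacy for class games, and Hachtman~\cite{Hac19} showed that Kelley-Morse set theory \KM\ is not enough. In this article we locate the top of this hierarchy of determinacy principles and determine its consistency strength. It turns out to be a compactness property of $\Ord$, and one purely combinatorial consequence of it already proves Borel determinacy over \GBC.

We work in \GBC, which includes global choice. In a \emph{class game} $G$, players I and II take turns playing sets, for $\omega$ many moves, and a fixed class of $\omega$-sequences specifies the plays won by player I. When we impose rules on the moves, the first player to break a rule loses. Strategies are class functions $\sigma:V^{<\omega}\to V$. For a limit ordinal $\lambda$, the \emph{truncation} $G\restrict\lambda$ is the set-sized game with the same winning condition in which all moves must come from $V_\lambda$. A play of it may be cofinal in $V_\lambda$.

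Given any strategy $\sigma$, there is a closed unbounded class, or \emph{club}, of $\lambda$ for which $V_\lambda$ is closed under $\sigma$. If $\sigma$ wins $G$, then it wins all these truncations. Thus every determined game is \emph{locally determined}, meaning that $G\restrict\lambda$ is determined for a club of $\lambda$. For the same reason, if one player wins the truncations on a club, then the other player has no winning strategy in $G$.

\begin{definition}\rm
The principle of \emph{maximal determinacy} asserts that every locally determined class game is determined.
\end{definition}

The principle says that the only obstacles to determinacy are those already present for sets. Since Borel games on any set of moves are determined~\cite{Mar85}, it implies clopen, open and Borel determinacy for class games. In the same way it transfers to classes whatever further determinacy large cardinals provide for games on arbitrary sets.

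\begin{question}
What is the strength of maximal determinacy for class games?
\end{question}

The answer involves three properties of $\Ord$. An \emph{$\Ord$-tree} is a class tree of height $\Ord$ whose levels are sets, and $\Ord$ is \emph{weakly compact} if every $\Ord$-tree has a cofinal branch.

In round $n$ of the \emph{climbing game} on an $\Ord$-tree $T$, player I names an ordinal $\xi_n$, and player II names a node $t_n$ of height at least $\xi_n$, with $t_0\leq t_1\leq\cdots$. Player II wins if her nodes have an upper bound in $T$. The \emph{strategic tree property} asserts that she has a winning strategy on every $\Ord$-tree. This follows from weak compactness, since she can win by following a branch.

A \emph{coherent sequence} is a class $\seq{C_\lambda\mid\lambda\text{ a limit ordinal}}$ in which $C_\lambda$ is club in $\lambda$, and $C_\alpha=C_\lambda\cap\alpha$ whenever $\alpha<\lambda$ is a limit point of $C_\lambda$. A \emph{thread} for it is a club $C\of\Ord$ with $C\cap\lambda=C_\lambda$ at every limit point $\lambda$ of $C$. We say that $\Ord$ is \emph{threadable} if every coherent sequence has a thread.

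\begin{maintheorems*}\
\begin{enumerate}
 \item In \ZFC, there is a definable coherent sequence with no definable thread. If $V=\HOD$, there is a definable $\Ord$-Suslin tree.
 \item In \GBC, maximal determinacy is equivalent to the strategic tree property. It follows from the weak compactness of $\Ord$, and it implies that $\Ord$ is threadable.
 \item In \GBC, if $\Ord$ is threadable, then every Borel class game is determined. Indeed, every $\Pi^1_2$ sentence holds which \ZFC\ proves to be true in $\seq{V_\kappa,{\in},V_{\kappa+1}}$ for all inaccessible $\kappa$.
 \item In $\GBC+V=L$, maximal determinacy is equivalent to the weak compactness of $\Ord$, and also to its threadability. Without $V=L$ the three are distinct even over \KM, if a weakly compact cardinal is consistent.
 \item \GBC\ with maximal determinacy is equiconsistent with \ZFC\ plus the scheme asserting, for each $n$, that there is an $n$-Mahlo cardinal.
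\end{enumerate}
\end{maintheorems*}

Statement (1) is proved in theorems~\ref{Theorem.Definable} and~\ref{Theorem.Suslin}, statement (2) in theorems~\ref{Theorem.Threading} and~\ref{Theorem.Strategic}, statement (3) in theorem~\ref{Theorem.Borel}, and the remaining statements in theorems~\ref{Theorem.L},~\ref{Theorem.Equiconsistent} and~\ref{Theorem.Separations}. Here $V=L$ is only the first-order assertion that every set is constructible. Nothing is assumed about the classes.

\section{Relation to earlier work}

The lower part of the hierarchy has been studied closely. Open determinacy for class games is strictly stronger than clopen determinacy~\cite{Hac19}, also in consistency strength~\cite{Sat20}, and it is preserved by pretame forcing~\cite{HW18}. Clopen determinacy for games of rank at most $\Ord+1$ is equivalent to the class forcing theorem~\cite{GHHSW20}. Higher up, Hachtman~\cite{Hac19} found a $\Sigma^0_4$ class game whose determinacy is not provable in \KM, assuming a transitive model of set theory without power set that has an inaccessible cardinal.

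The theory $\GBC+{}$``$\Ord$ is weakly compact'' was analyzed by Enayat~\cite{Ena04}, who axiomatized its first-order consequences; see also~\cite{Ena26}. We use his theorem to state our equiconsistency in terms of Mahlo cardinals. Enayat and Hamkins~\cite{EH18} showed that every model of \ZFC\ has a definable $\Ord$-tree without a definable branch, and that a definable $\diamondsuit_{\Ord}$ sequence exists exactly when there is a definable global well-order. Statement (1) adds square sequences and Suslin trees to this list.

Several of our arguments descend from arguments about cardinals. Maximal determinacy is a class relative of K\"onig's game reflection principles~\cite{Kon04}, which express generic large cardinal properties of $\omega_2$. The proof of theorem~\ref{Theorem.Strategic} is a game version of the passage from weak compactness to indescribability~\cite{HS61}, with the least unbounded function found as for precipitous ideals~\cite{GJM78}. Jensen~\cite{Jen72} constructed square sequences in $L$, and Todor\v cevi\'c~\cite{Tod87} deduced that a regular uncountable cardinal on which every coherent sequence has a thread is weakly compact in $L$. Schimmerling~\cite{Sch07} used threads to obtain determinacy for games on $\omega$. The construction in theorem~\ref{Theorem.Square} follows Jensen's plan, with fine structure replaced by hulls that grow one Skolem value at a time, an idea of Silver developed by Friedman and Koepke~\cite{FK97}.

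These results about cardinals cannot simply be applied with $\Ord$ in place of $\kappa$. In \GBC\ there need be no constructible hierarchy above $\Ord$, since even its first step would be a truth predicate. Fodor's lemma for classes can fail, even in \KM~\cite{GHK21}. And we need winning strategies in the actual universe, which may be far from $L$ and may have no square sequences on large regular cardinals. We therefore build a separate hierarchy over each $V_\lambda$, and show that a thread assembles the required class from these hierarchies.

\section{The threading game}

We begin with the game that connects determinacy to threads. Fix a coherent sequence $\seq{C_\lambda}$. In round $n$ of its \emph{threading game}, player I names an ordinal $\xi_n$. Player II answers with a set of ordinals $c_n$ having a largest element, which must exceed $\xi_n$ and all elements of her earlier answers. She wins if every $c_n$ is an initial segment of $C_\delta$, where $\delta=\sup_n\max c_n$.

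\begin{theorem}\label{Theorem.Threading}
In \GBC, the threading game of a coherent sequence is locally determined, and it is determined if and only if the sequence has a thread. Consequently, maximal determinacy implies that $\Ord$ is threadable.
\end{theorem}

\begin{proof}
Player II wins the truncation at $\lambda$ by playing initial segments of $C_\lambda$, because $\delta$ will be either $\lambda$ or a limit point of $C_\lambda$. So the game is locally determined and player I has no winning strategy. If there is a thread, player II wins the whole game in the same way.

Suppose conversely that $\tau$ is a winning strategy for player II, and that $c$ and $c'$ are answers given by $\tau$ in two finite plays. Continue these plays alternately, letting player I in each of them name the largest ordinal so far appearing in the other. The resulting plays have the same $\delta$, and so $c$ and $c'$ are initial segments of the same $C_\delta$. The union $C$ of all answers of $\tau$ is therefore an unbounded class, each proper initial segment of which is an initial segment of some $C_\delta$. By coherence, $C$ is a thread.
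\end{proof}

The next theorem is the simplest case of the main phenomenon of this article: a thread can be made to carry a class whose existence \GBC\ does not prove.

\begin{theorem}\label{Theorem.Definable}
There is a coherent sequence, definable in \ZFC\ without parameters, which provably in \GBC\ has a thread if and only if there is a truth predicate for $\seq{V,{\in}}$. In particular, in no model of \ZFC\ does it have a thread definable from parameters.
\end{theorem}

\begin{proof}
For $n\leq\omega$ and $0<\alpha\leq\beta$, write $\alpha\prec_n\beta$ when $V_\alpha$ is $\Sigma_n$-elementary in $V_\beta$, where $n=\omega$ means fully elementary. The set $Z_n(\lambda)=\set{\alpha<\lambda\mid\alpha\prec_n\lambda}$ is closed in $\lambda$, and $Z_n(\alpha)=Z_n(\lambda)\cap\alpha$ for each of its members $\alpha$. Since $\Sigma_{k+1}$ statements persist upward along $\prec_k$, we have:
\begin{equation}\label{Equation.Sandwich}
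 \text{if }\beta\leq\alpha,\ \ \beta\prec_{k+1}\lambda\ \text{ and }\ \alpha\prec_k\lambda,\quad\text{then }\beta\prec_{k+1}\alpha.
\end{equation}

Let $\lambda$ be a limit ordinal. If $Z_\omega(\lambda)$ is unbounded in $\lambda$, let $C_\lambda=Z_\omega(\lambda)$. Its limit points fall under the same case, and coherence is clear.

Otherwise let $n\leq\omega$ be least such that $Z_n(\lambda)$ is bounded, so that $n>0$, and let $\gamma=\sup Z_n(\lambda)$. If $n=\omega$, let $C_\lambda$ consist of the least elements above $\gamma$ of the sets $Z_k(\lambda)$ for $k<\omega$. These are cofinal in $\lambda$, as otherwise their supremum would be in $Z_\omega(\lambda)$. So $C_\lambda$ has order type $\omega$. If $n=k+1$, let
$$C_\lambda=\set{\alpha\in Z_k(\lambda)\mid \alpha>\gamma\text{ and no }\beta\text{ with }\gamma<\beta<\alpha\text{ has }\beta\prec_{k+1}\alpha}.$$
This set is closed in $\lambda$ by (\ref{Equation.Sandwich}). For each $\xi\in Z_k(\lambda)$ above $\gamma$, the least $\beta>\gamma$ with $\beta\prec_{k+1}\xi$ belongs to $C_\lambda$. If $C_\lambda$ had a largest element $\mu$, then by (\ref{Equation.Sandwich}) this least $\beta$ would equal $\mu$ whenever $\xi\geq\mu$. That would give $\mu\prec_{k+1}\lambda$, although $\mu>\gamma$. So $C_\lambda$ is unbounded. If $\alpha<\lambda$ is a limit point of it, then $Z_k(\alpha)$ is unbounded in $\alpha$, and $\sup Z_{k+1}(\alpha)=\gamma$ by (\ref{Equation.Sandwich}) and the definition of $C_\lambda$. Thus $\alpha$ has the same $k$ and $\gamma$ as $\lambda$, and $C_\alpha=C_\lambda\cap\alpha$.

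Suppose that $C$ is a thread. Its limit points all fall under one case, which cannot be the case $n=\omega$. Suppose it is the last case, with common values $k$ and $\gamma$. Then $C$ is a $\prec_k$-chain lying above $\gamma$. By replacement, for each $\alpha$ there is a least $F(\alpha)\in C$ above $\alpha$ such that every $\Sigma_{k+1}$ statement with parameters in $V_\alpha$ that holds in some $V_\xi$ with $\xi\in C$ holds in $V_{F(\alpha)}$. A limit ordinal $\beta$ closed under $F$ lies in $C$ and has $\beta\prec_{k+1}\alpha$ for all larger $\alpha\in C$, contrary to the definition of the $C_\lambda$. This argument uses satisfaction only in sets, and so it is valid even when $k$ is nonstandard. Hence the $V_\alpha$ for $\alpha\in C$ form a fully elementary chain, and the union of their satisfaction relations is a truth predicate.

Conversely, a truth predicate lets us form the club of all $\alpha$ with $V_\alpha\prec V$, and this is a thread. The last assertion of the theorem follows from Tarski's theorem.
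\end{proof}

With this sequence, Jensen's construction of Suslin trees~\cite{Jen72} can be carried out in any universe with a definable well-order.

\begin{theorem}\label{Theorem.Suslin}
Every model of $\ZFC+V=\HOD$ has a definable $\Ord$-Suslin tree, that is, a definable $\Ord$-tree in which every chain and every antichain definable from parameters is a set.
\end{theorem}

\begin{proof}
Let $\seq{C_\lambda}$ be the sequence just constructed, and let $E$ be the class of $\lambda$ for which $C_\lambda$ has order type $\omega$. For standard $k\geq1$, let $K_k$ be the $\Pi_k$-definable club of $\alpha$ with $V_\alpha\prec_{\Sigma_k}V$. We claim that $E\cap K_k$ is unbounded. Take any $\gamma\in K_{k+1}$, and let $\lambda$ be the supremum of the next $\omega$ members of $K_k$. Then $Z_k(\lambda)=K_k\cap\lambda$ and $\gamma\in Z_{k+1}(\lambda)$. Every member of $Z_{k+1}(\lambda)$ is a limit point of $K_k$, so $\gamma$ is the largest member. Thus $C_\lambda\of K_k\cap(\gamma,\lambda)$, and $\lambda\in E$.

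For $\lambda\notin E$, delete the first $\omega+1$ elements of $C_\lambda$. The resulting sequence $\seq{C'_\lambda}$ is coherent, and no $C'_\lambda$ has a limit point below $\lambda$ that lies in $E$.

We define levels $T_\alpha\of{}^\alpha2$ by recursion, so that every node has extensions on all higher levels. Start with the empty sequence, and at successor levels take both extensions of each node. For limit $\lambda$ and $x\in T_{<\lambda}$, define a branch $b^\lambda_x$ by starting at $x$ and repeatedly passing to the least extension, in the global well-order, on the next level belonging to $C'_\lambda$. At a limit point $\alpha<\lambda$ of $C'_\lambda$ this process has produced $b^\alpha_x$, and it can continue because we put
$$T_\alpha=\set{b^\alpha_x\mid x\in T_{<\alpha}}\qquad\text{for limit }\alpha\notin E.$$
For $\lambda\in E$ we do the same, unless some unbounded maximal antichain of $T_{<\lambda}$ is definable over $V_\lambda$ from a parameter. In that case let $W_\lambda$ be the one given by the least G\"odel code and then the least parameter, and keep only the $b^\lambda_x$ for which $x$ extends a member of $W_\lambda$.

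Suppose that $T$ has a definable proper class antichain. Using the well-order, we may take it to be maximal. Let $\varphi$ be the least formula defining such a maximal antichain from some parameter, let $z$ be the least such parameter, and let $W$ be the antichain. Only finitely many formulas precede $\varphi$. So for sufficiently large $k$, every $\lambda\in E\cap K_k$ with $z\in V_\lambda$ has $W_\lambda=W\cap V_\lambda$. Every node on level $\lambda$ then extends a member of $W\cap V_\lambda$, and so $W\of V_\lambda$, a contradiction. Finally, since every node splits, a definable proper class chain would yield a definable proper class antichain.
\end{proof}

\section{Maximal determinacy is equivalent to the strategic tree property}

We show next that the climbing games are the hardest locally determined games.

\begin{theorem}\label{Theorem.Strategic}
In \GBC, the following are equivalent.
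\begin{enumerate}
 \item Maximal determinacy: every locally determined class game is determined.
 \item The strategic tree property: player II has a winning strategy in the climbing game on every $\Ord$-tree.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) Given an $\Ord$-tree $T$, there is a club of $\lambda$ with $T_{<\lambda}\of V_\lambda$. Player II wins the truncation at any such $\lambda$ by playing predecessors of a fixed node on level $\lambda$. So the climbing game is locally determined, and player I cannot be the winner.

($2\to1$) Suppose that $G\restrict\lambda$ is determined for all $\lambda$ in a club $D$ of limit ordinals. For each ordinal $\beta\geq\min D$, let $\lambda$ be the largest member of $D$ with $\lambda\leq\beta$, and choose a winning strategy $\sigma_\beta:V_\lambda^{<\omega}\to V_\lambda$ for one of the players in $G\restrict\lambda$. For smaller $\beta$ let $\sigma_\beta$ be empty. Each position $x$ is in the domain of $\sigma_\beta$ for all sufficiently large $\beta$. Let $h_x(\beta)$ be the rank of $\sigma_\beta(x)$, or $0$ if this is undefined. Then $h_x(\beta)<\beta$ for all $\beta>0$.

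Let $f$ range over the finite compositions of the functions $h_x$, including the identity. Call the following classes \emph{basic}:
$$\set{\beta\mid f(\beta)<\delta},\qquad\set{\beta\mid\sigma_{f(\beta)}(x)=y},\qquad\set{\beta\mid\sigma_{f(\beta)}\text{ wins for player I}}.$$
They are uniformly definable from set indices, so we may list them as $\seq{X_\eta\mid\eta\in\Ord}$. For a binary sequence $t$ of ordinal length, let $X_t$ be the class of $\beta$ such that $\beta\in X_\eta\leftrightarrow t(\eta)=1$ for all $\eta$ in the domain of $t$. Let $T$ consist of the $t$ for which $X_t$ is unbounded. Since $\Ord$ is not a union of set many bounded classes, $T$ is an $\Ord$-tree.

Fix a winning strategy for player II in the climbing game on $T$, and let $p,q$ range over the finite sequences of legal rounds played according to it. Let $Y_p=X_t$, where $t$ is the last node played in $p$, and let $Y_\varnothing=\Ord$. These classes are unbounded, and they shrink as $p$ is extended. They have two further properties.
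\begin{enumerate}
 \item[(a)] Given $p$ and set many basic classes, some $q\supseteq p$ \emph{decides} them all, in the sense that $Y_q$ is contained in or disjoint from each.
 \item[(b)] If $p_0\of p_1\of\cdots$, then $\bigcap_nY_{p_n}\neq\varnothing$.
\end{enumerate}
For (a), player I names a large enough ordinal, and (b) holds because the nodes played have an upper bound in $T$.

Say that $f$ is \emph{large at} $p$ if $f$ is unbounded on $Y_q$ for every $q\supseteq p$. In this case, by (a), for each $\delta$ any $q\supseteq p$ can be extended to some $q'$ with $f\geq\delta$ on $Y_{q'}$. The identity is large at $\varnothing$.

\begin{sublemma}
There are $f$ and $p$ such that $f$ is large at $p$, but no $h_x\circ f$ is large at any extension of $p$.
\end{sublemma}

\begin{proof}
Otherwise we can choose $p_0\of p_1\of\cdots$ and functions $f_n$, with $f_{n+1}=h_{x_n}\circ f_n$, such that $f_n$ is large at $p_n$ and positive on $Y_{p_n}$. This is a first-order recursion on set indices, and so is available in \GBC. Any $\beta\in\bigcap_nY_{p_n}$ has $f_0(\beta)>f_1(\beta)>\cdots$, which is impossible.
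\end{proof}

Fix such $f$ and $p$. For any $q\supseteq p$ and any position $x$ of $G$, there is $q'\supseteq q$ such that $\sigma_{f(\beta)}(x)$ is defined and constant for $\beta\in Y_{q'}$. To see this, first extend $q$ to make $f(\beta)$ so large that the value is defined. Extend again to make $h_x\circ f$ less than some $\delta$, by the lemma. Finally decide the classes $\set{\beta\mid\sigma_{f(\beta)}(x)=y}$ for all $y\in V_\delta$.

By extending $p$, we may assume that the strategies $\sigma_{f(\beta)}$ for $\beta\in Y_p$ are all winning for the same player. That player now plays $G$ while keeping an auxiliary play of the climbing game, starting from $p$. At a position $x$, the player passes to the least extension of the auxiliary play that fixes the value $\sigma_{f(\beta)}(x)$, and plays that value. When the game is over, (b) provides a single $\beta$ such that all moves lie in the truncation for which $\sigma_{f(\beta)}$ was chosen and the play accords with $\sigma_{f(\beta)}$. So the player has won.
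\end{proof}

\section{Proving Borel determinacy from threads}

We turn to the central construction. For a class $A\of\Ord$, each ordinal $\lambda$ has its own inner model $L[A\cap\lambda]$, which agrees with $L[A]$ up to level $\lambda$. The theorem says that a problem solvable in each of these models is solved for $L[A]$ by a thread.

\begin{theorem}\label{Theorem.Square}
Assume \GBC. Let $A\of\Ord$, and let $\psi$ be a first-order sentence with two additional predicates. Suppose that for every limit ordinal $\lambda$ which is regular in $L[A\cap\lambda]$, there is $B\of L_\lambda[A]$ in $L[A\cap\lambda]$ with
$$\seq{L_\lambda[A],{\in},A\cap\lambda,B}\models\psi.$$
Then there is a coherent sequence, definable from $A$, such that from $A$ and any thread one can define a class $B$ with $\seq{L[A],{\in},A,B}\models\psi$.
\end{theorem}

\begin{proof}
We first set up names for constructible sets. Consider formulas $\varphi(y,x_1,\ldots,x_k)$, each with a displayed list of variables, in the language of set theory with one unary predicate, built using $\neg$, $\wedge$ and $\exists$. Well-order them so that shorter formulas come first. A \emph{term} of \emph{rank} $\xi$ is a tuple $t=\seq{\xi,\varphi,t_1,\ldots,t_k}$, where the $t_i$ are terms of smaller rank. Its \emph{support} is the finite set $\supp t=\{\xi\}\cup\bigcup_i\supp t_i$. Its value relative to a set of ordinals $a$ is
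$$t^a=\set{y\in L_\xi[a]\mid L_\xi[a]\models\varphi(y,t_1^a,\ldots,t_k^a)},$$
where the predicate is interpreted by $a\cap\xi$. The elements of $L_\xi[a]$ are exactly the values of the terms of rank less than $\xi$.

Order the terms by rank, then by formula, and then lexicographically by $t_1,\ldots,t_k$. This is a set-like well-order. A \emph{stage} is a set that is an initial segment of it, and a \emph{limit stage} is a nonempty stage without a last element. Let $\hgt(S)$ be the least ordinal above the ranks of all terms in the stage $S$. An increasing map $\pi:\eta\to\Ord$ acts on the terms of rank less than $\eta$ by acting on their ordinals. This action preserves order, and its range consists of the terms whose support is contained in the range of $\pi$.

When $t^{A\cap\lambda}$ is nonempty, let $w_\lambda(t)$ be the least term $u$ with $u^{A\cap\lambda}\in t^{A\cap\lambda}$. It has smaller rank than $t$. A set of ordinals $Y$ is \emph{$(\lambda,S)$-closed} if $\supp w_\lambda(t)\of Y$ whenever $t\in S$, $\supp t\of Y$ and $w_\lambda(t)$ is defined. Let $H_\lambda(S,X)$ be the least $(\lambda,S)$-closed set containing $X\cup\{\lambda\}$. A \emph{parameter} for $\lambda$ is a finite set $p$ of ordinals above $\lambda$, and we put
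$$Z_\lambda(S,p)=\set{\alpha<\lambda\mid H_\lambda(S,\alpha\cup p)\cap\lambda=\alpha}.$$
These sets shrink as $S$ grows. For limit $\lambda$, the following facts are immediate from the definitions.
\begin{enumerate}
 \item[(H1)] $H_\lambda(S,X)$ has size at most $|X|+\omega$, and each of its elements is generated from finitely many elements of $X$ by finitely many terms of $S$. In particular, $Z_\lambda(S,p)$ is closed in $\lambda$.
 \item[(H2)] If $q\of H_\lambda(S,\lambda\cup p)$, then $Z_\lambda(S,p)\setminus\beta\of Z_\lambda(S,q)$ for some $\beta<\lambda$.
 \item[(H3)] $Z_\lambda(S,p)=Z_\lambda(S,p\cap\hgt(S))$.
\end{enumerate}

\begin{sublemma}\label{Lemma.Condensation}
Suppose that $Y$ is $(\lambda,S)$-closed, that $\lambda\in Y$, and that $Y\cap\lambda$ is an ordinal $\alpha$ with $0<\alpha\leq\lambda$. Let $\pi:\eta\to Y$ be the increasing enumeration. For each stage $R\of S$, let $\bar R$ be the stage $\set{t\mid\rank t<\eta\text{ and }\pi t\in R}$.
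\begin{enumerate}
 \item If $t\in\bar S$, then $\pi w_\alpha(t)=w_\lambda(\pi t)$, each side being defined if the other is.
 \item If all terms of rank $\xi$ are in $\bar S$, then $u^{A\cap\alpha}\mapsto(\pi u)^{A\cap\lambda}$ is an elementary embedding of $L_\xi[A\cap\alpha]$ into $L_{\pi\xi}[A\cap\lambda]$, agreeing with $\pi$ on ordinals.
 \item If $R\of S$ is a stage and $X\of\eta$, then $\pi[H_\alpha(\bar R,X)]=H_\lambda(R,\pi[X])$. Hence $Z_\alpha(\bar R,q)=Z_\lambda(R,\pi[q])\cap\alpha$ for every parameter $q\of\eta$ for $\alpha$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Write $\bar a=A\cap\alpha$ and $a=A\cap\lambda$. Since $\pi$ is the identity below $\alpha$ and $\pi\alpha=\lambda$, we have $\xi\in\bar a\leftrightarrow\pi\xi\in a$. Let $(*)_\xi$ assert that the assignment $j:u^{\bar a}\mapsto(\pi u)^a$, on terms of rank less than $\xi$, preserves atomic formulas and their negations. In particular, it asserts that $j$ is well defined on $L_\xi[\bar a]$.

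Suppose that $(*)_\xi$ holds and $t=\seq{\xi,\varphi,\vec t\,}\in\bar S$. We claim that $j:L_\xi[\bar a]\to L_{\pi\xi}[a]$ preserves all formulas no longer than $\varphi$. In the induction on formulas, only one step needs attention. Suppose that $L_{\pi\xi}[a]$ satisfies $\exists y\,\chi(y,(\pi\vec u)^a)$. The term $t'=\seq{\xi,\chi,\vec u}$ precedes $t$, and so $\pi t'\in S$. Since $Y$ is closed, $w_\lambda(\pi t')=\pi v$ for some $v$ of rank less than $\xi$, and thus there is a witness in the range of $j$. This proves the claim.

It follows that $u^{\bar a}\in t^{\bar a}\leftrightarrow(\pi u)^a\in(\pi t)^a$ for all $u$ of rank less than $\xi$. Since $w_\lambda(\pi t)$ lies in the range of $\pi$ when it is defined, statement (1) holds for $t$. If all terms of rank $\xi$ are in $\bar S$, then $j$ is fully elementary. It agrees with $\pi$ on ordinals, because $\beta$ is the value of $\seq{\beta,\text{``$y$ is an ordinal''}}$.

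To finish (1) and (2), we show by induction that $(*)_\xi$ holds whenever all terms of rank less than $\xi$ are in $\bar S$. The zero and limit cases are trivial. At $\xi+1$, we know that $j:L_\xi[\bar a]\to L_{\pi\xi}[a]$ is elementary. Terms $u,v$ of rank at most $\xi$ provide definitions of their values as subsets of $L_\xi[\bar a]$, from parameters in that structure. The same formulas, with the images of those parameters, define $(\pi u)^a$ and $(\pi v)^a$ over $L_{\pi\xi}[a]$. Equality and membership between sets so defined are first-order properties of the parameters, and so they are preserved. Finally, $u^{\bar a}\in\bar a$ just in case either $u^{\bar a}$ is an element of $\bar a\cap\xi$, or it is the set of all ordinals of $L_\xi[\bar a]$ and $\xi\in\bar a$. This too is preserved.

By (1), a set $Y'\of\eta$ is $(\alpha,\bar R)$-closed exactly when $\pi[Y']$ is $(\lambda,R)$-closed. Since $\eta$ and $Y$ are themselves closed, (3) follows.
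\end{proof}

From now on $\lambda$ is a limit ordinal. A stage $S$ is \emph{critical} for $\lambda$ if $Z_\lambda(S,p)$ is bounded in $\lambda$ for some parameter $p$. When there is a critical stage, let $S_\lambda$ be the least one. Let $p_\lambda$ be the least parameter witnessing this, in the well-order for which $p<^*q$ when $\max(p\mathbin\triangle q)\in q$, and let $\gamma_\lambda=\sup Z_\lambda(S_\lambda,p_\lambda)$.

\begin{sublemma}\label{Lemma.Critical}
If $\lambda$ is singular in $L[A\cap\lambda]$, then it has a critical stage. Whenever $\lambda$ has a critical stage, $S_\lambda$ is a limit stage and
$$p_\lambda\ \of\ \hgt(S_\lambda)\ \of\ H_\lambda(S_\lambda,\lambda\cup p_\lambda).$$
\end{sublemma}

\begin{proof}
Suppose that $t^{A\cap\lambda}$ is a cofinal map $f:\mu\to\lambda$ with $\mu<\lambda$. Choose $\xi$ above $\lambda$ and $\rank t$, let $S$ consist of all terms of rank at most $\xi$, and let $p=(\supp t\cup\{\xi\})\setminus(\lambda+1)$. Suppose that $\alpha\in Z_\lambda(S,p)$ lies above $\mu$ and $\supp t\cap\lambda$. Lemma~\ref{Lemma.Condensation}, applied to $H_\lambda(S,\alpha\cup p)$, gives an elementary substructure of $L_\xi[A\cap\lambda]$ that contains $f$ and meets $\lambda$ in $\alpha$. Then the range of $f$ is contained in $\alpha$, which is absurd. So $S$ is critical.

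The empty stage is not critical. Suppose that $S=R\cup\{t\}$ has last element $t$. Given $p$, let $q$ add to $p$ the part of $\supp w_\lambda(t)$ above $\lambda$, if $w_\lambda(t)$ is defined. For all large $\alpha<\lambda$ the set $H_\lambda(R,\alpha\cup q)$ is $(\lambda,S)$-closed, so that $\alpha\in Z_\lambda(R,q)$ implies $\alpha\in Z_\lambda(S,p)$. Thus if $S$ is critical, so is $R$. Hence $S_\lambda$ is a limit stage.

The first inclusion follows from (H3). For the second, write $S=S_\lambda$ and $p=p_\lambda$, and apply lemma~\ref{Lemma.Condensation} to $Y=H_\lambda(S,\lambda\cup p)$, with $\alpha=\lambda$. Let $\bar p=\pi^{-1}[p]$. Then $Z_\lambda(\bar S,\bar p)=Z_\lambda(S,p)$ is bounded. Since $\pi$ moves no ordinal and no term downward, $\bar S\of S$ and $\bar p\leq^*p$. By minimality $\bar S=S$ and $\bar p=p$. Therefore $Y=H_\lambda(\bar S,\lambda\cup\bar p)=\eta\supseteq\hgt(S)$.
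\end{proof}

A term $b$ is a \emph{solution} for $\lambda$ if its value $B=b^{A\cap\lambda}$ is a subset of $L_\lambda[A]$ with $\seq{L_\lambda[A],{\in},A\cap\lambda,B}\models\psi$. Suppose, in the situation of lemma~\ref{Lemma.Condensation}, that $\bar S$ contains all terms of some rank $\nu$ above both $\alpha$ and $\rank b$. The embedding of statement (2) then fixes $L_\alpha[A]$ pointwise and sends it to $L_\lambda[A]$. So $b$ is a solution for $\alpha$ if and only if $\pi b$ is a solution for $\lambda$, and in that case
\begin{equation}\label{Equation.Elementary}
 \seq{L_\alpha[A],{\in},A\cap\alpha,b^{A\cap\alpha}}\prec\seq{L_\lambda[A],{\in},A\cap\lambda,(\pi b)^{A\cap\lambda}}.
\end{equation}

If $\lambda$ has a solution, let $b_\lambda$ be the least one and $B_\lambda$ its value. Let $\nu_\lambda=\max(\lambda,\rank b_\lambda)+1$, and let $U_\lambda$ be the stage of all terms of rank at most $\nu_\lambda$. We say that $\lambda$ has \emph{solution type} if it has a solution and $U_\lambda$ is not critical for $\lambda$. Otherwise $\lambda$ has \emph{critical type}. In the latter case $\lambda$ does have a critical stage, by the hypothesis of the theorem and lemma~\ref{Lemma.Critical}.

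We can now define the sequence. If $\lambda$ has solution type, let
$$q_\lambda=(\supp b_\lambda\cup\{\nu_\lambda\})\setminus(\lambda+1),\qquad C_\lambda=\set{\alpha\in Z_\lambda(U_\lambda,q_\lambda)\mid\supp b_\lambda\cap\lambda\of\alpha}.$$
If $\lambda$ has critical type, then for each stage $R\subsetneq S_\lambda$ let $c_\lambda(R)$ be the least element of $Z_\lambda(R,p_\lambda)$ above $\gamma_\lambda$, and let
$$C_\lambda=\set{c_\lambda(R)\mid R\subsetneq S_\lambda}.$$

\begin{sublemma}\label{Lemma.SolutionType}
If $\lambda$ has solution type, then $C_\lambda$ is club in $\lambda$. Every limit point $\alpha<\lambda$ of it has solution type, $C_\alpha=C_\lambda\cap\alpha$, and
$$\seq{L_\alpha[A],{\in},A\cap\alpha,B_\alpha}\prec\seq{L_\lambda[A],{\in},A\cap\lambda,B_\lambda}.$$
\end{sublemma}

\begin{proof}
The set is club because $U_\lambda$ is not critical. Apply lemma~\ref{Lemma.Condensation} to the hull $H_\lambda(U_\lambda,\alpha\cup q_\lambda)$. Its largest element is $\nu_\lambda=\pi\nu$ for some $\nu$, and $b_\lambda=\pi b$ for some $b$. The stage $\bar U_\lambda$ consists of all terms of rank at most $\nu$. By the remarks above, $b$ is the least solution for $\alpha$, and (\ref{Equation.Elementary}) gives the elementarity. It follows that $\nu=\nu_\alpha$, that $\bar U_\lambda=U_\alpha$, that $\pi[q_\alpha]=q_\lambda$, and that $\supp b_\alpha\cap\alpha=\supp b_\lambda\cap\lambda$.

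Now $Z_\alpha(U_\alpha,q_\alpha)=Z_\lambda(U_\lambda,q_\lambda)\cap\alpha$ is unbounded in $\alpha$, and $H_\alpha(U_\alpha,\alpha\cup q_\alpha)=\nu+1=\hgt(U_\alpha)$. By (H2) and (H3), the stage $U_\alpha$ is not critical for $\alpha$. So $\alpha$ has solution type and $C_\alpha=C_\lambda\cap\alpha$.
\end{proof}

\begin{sublemma}\label{Lemma.CriticalType}
If $\lambda$ has critical type, then $C_\lambda$ is club in $\lambda$. Every limit point $\alpha<\lambda$ of it has critical type, $C_\alpha=C_\lambda\cap\alpha$ and $\gamma_\alpha=\gamma_\lambda$. Furthermore, for all $\beta<\alpha$,
$$H_\alpha(S_\alpha,\beta\cup p_\alpha)\cap\alpha\ \of\ H_\lambda(S_\lambda,\beta\cup p_\lambda)\cap\lambda.$$
\end{sublemma}

\begin{proof}
Write $S$, $p$, $\gamma$ and $c$ for $S_\lambda$, $p_\lambda$, $\gamma_\lambda$ and $c_\lambda$. The function $c$ is nondecreasing. Let $R\of S$ be a limit stage and let $\delta=\sup\set{c(Q)\mid Q\subsetneq R}$. If $\delta<\lambda$, then by (H1) it belongs to $Z_\lambda(Q,p)$ for every $Q\subsetneq R$, and hence to $Z_\lambda(R,p)$. For $R\subsetneq S$ this shows that $c(R)=\delta$. For $R=S$ it shows that $\delta=\lambda$, since $\delta>\gamma$. So $C_\lambda$ is club in $\lambda$.

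Let $\alpha<\lambda$ be a limit point of $C_\lambda$, and let $R$ be least with $c(R)=\alpha$. Then $R$ is a limit stage, and the $c(Q)$ for $Q\subsetneq R$ are cofinal in $\alpha$. Apply lemma~\ref{Lemma.Condensation} to $Y=H_\lambda(R,\alpha\cup p)$ and the stage $R$, and let $\bar p=\pi^{-1}[p]$. Every stage properly contained in $\bar R$ has the form $\bar Q$ with $Q\subsetneq R$: if it consists of the terms below $t\in\bar R$, let $Q$ consist of the terms below $\pi t$.

\emph{The stage $S_\alpha$ is $\bar R$.} The set $Z_\alpha(\bar R,\bar p)=Z_\lambda(R,p)\cap\alpha$ contains $Z_\lambda(S,p)$ and has no element above $\gamma$. So its supremum is $\gamma$, and $\bar R$ is critical for $\alpha$. Now let $Q\subsetneq R$ and let $q$ be a parameter for $\alpha$. We must show that $Z_\alpha(\bar Q,q)$ is unbounded, and by (H3) we may assume $q\of\eta$. Since $\pi[q]\of Y$, all sufficiently large $Q'\subsetneq R$ have $Q\of Q'$ and $\pi[q]\of H_\lambda(Q',c(Q')\cup p)$. For these $Q'$, the ordinal $c(Q')$ belongs to $Z_\lambda(Q,\pi[q])\cap\alpha=Z_\alpha(\bar Q,q)$, as required.

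\emph{The parameter $p_\alpha$ is $\bar p\cap\hgt(\bar R)$.} By (H3) we have $p_\alpha\leq^*\bar p\cap\hgt(\bar R)$. Let $q=p_\alpha\cup(\bar p\setminus\hgt(\bar R))$. By lemma~\ref{Lemma.Critical} at $\alpha$, we have $q\of\eta$ and $\bar p\of H_\alpha(\bar R,\alpha\cup q)$. Hence $p\of H_\lambda(S,\lambda\cup\pi[q])$, and so $Z_\lambda(S,\pi[q])$ is bounded by (H2). By minimality $p\leq^*\pi[q]$, and thus $\bar p\leq^*q$. These two sets agree from $\hgt(\bar R)$ upward, and so $\bar p\cap\hgt(\bar R)\leq^*p_\alpha$.

\emph{The ordinal $\alpha$ has critical type.} Otherwise $U_\alpha$ is not critical for $\alpha$, and so $U_\alpha\subsetneq\bar R$. Then $\pi b_\alpha$ is a solution for $\lambda$, and $\nu_\lambda\leq\pi\nu_\alpha$. Since $\bar R$ contains a term of rank above $\nu_\alpha$, the stage $R$ contains a term of rank above $\nu_\lambda$, and so $U_\lambda\of R$. But $R$ is not critical for $\lambda$, and therefore $\lambda$ has solution type, contrary to assumption.

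By (H3), we now have $Z_\alpha(\bar Q,p_\alpha)=Z_\alpha(\bar Q,\bar p)=Z_\lambda(Q,p)\cap\alpha$ for all $Q\of R$. Taking $Q=R$ gives $\gamma_\alpha=\gamma$. For $Q\subsetneq R$ this set contains $c(Q)$, so that $\bar Q\subsetneq\bar R$ and $c_\alpha(\bar Q)=c(Q)$. Thus $C_\alpha=C_\lambda\cap\alpha$. The final inclusion follows from lemma~\ref{Lemma.Condensation}(3), because $R\of S$ and $\pi[p_\alpha]\of p$.
\end{proof}

So $\seq{C_\lambda}$ is a coherent sequence, and it is first-order definable from $A$. Suppose that $C$ is a thread, and let $C'$ be the class of its limit points. By the last two lemmas, all members of $C'$ have the same type.

Suppose that they have critical type, with common value $\gamma_\lambda=\gamma$. For fixed $\beta$, the sets
$$X_\lambda(\beta)=H_\lambda(S_\lambda,\beta\cup p_\lambda)\cap\lambda,\qquad\text{for }\lambda\in C'\text{ above }\beta,$$
increase with $\lambda$ and have size at most $|\beta|+\omega$. By replacement, every subset of their union is contained in one of them, and so the union is a set. Let $F(\beta)$ be the least ordinal above it. Take a limit ordinal $\delta>\gamma$ closed under $F$, and $\lambda\in C'$ above $\delta$. Then $X_\lambda(\delta)=\bigcup_{\beta<\delta}X_\lambda(\beta)=\delta$. So $\delta\in Z_\lambda(S_\lambda,p_\lambda)$, which contradicts $\delta>\gamma$.

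The members of $C'$ therefore have solution type. By lemma~\ref{Lemma.SolutionType}, the structures $\seq{L_\lambda[A],{\in},A\cap\lambda,B_\lambda}$ for $\lambda\in C'$ form an elementary chain of models of $\psi$, and $B=\bigcup_{\lambda\in C'}B_\lambda$ is as desired.
\end{proof}

Global choice allows us to take $L[A]$ to be the whole universe.

\begin{theorem}\label{Theorem.Lifting}
Assume \GBC\ and that $\Ord$ is threadable. Let $Z$ be a class and $\psi$ a first-order sentence with two additional predicates. Suppose that whenever $a$ is a set of ordinals, $\lambda$ is inaccessible in $L[a]$, and both $V_\lambda$ and $Z\cap V_\lambda$ belong to $L[a]$, there is $B\in L[a]$ with $\seq{V_\lambda,{\in},Z\cap V_\lambda,B}\models\psi$. Then there is a class $B$ with $\seq{V,{\in},Z,B}\models\psi$.
\end{theorem}

\begin{proof}
Fix a bijection $e:\Ord\to V$ listing the sets in order of rank. Let $D$ be the club of $\lambda$ with $\lambda=\beth_\lambda$, so that $e[\lambda]=V_\lambda$ for $\lambda\in D$. Define $A\of\Ord$ so that the limit ordinals in $A$ are exactly the members of $D$, while the successor ordinals in $A$ code, by G\"odel pairing, the relation $e(\xi)\in e(\zeta)$ and the class $e^{-1}[Z]$. Initial segments of $e$ are recovered from initial segments of $A$ by the Mostowski collapse. So $L[A]=V$, and $L_\lambda[A]=V_\lambda$ for $\lambda\in D$. Moreover, a single formula defines $Z$ in $\seq{V,{\in},A}$ and defines $Z\cap V_\lambda$ in $\seq{V_\lambda,{\in},A\cap\lambda}$ for all $\lambda\in D$.

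Let $\psi^*$ assert that if the limit ordinals in $A$ are unbounded, then $\psi$ holds of $B$ and the class $Z$ so defined. If a limit ordinal $\lambda$ is not in $D$, then $D\cap\lambda$ is bounded, and $B=\varnothing$ satisfies $\psi^*$ at $\lambda$. If $\lambda\in D$ is regular in $L[A\cap\lambda]$, then it is inaccessible there, and our hypothesis supplies $B$. So theorem~\ref{Theorem.Square} applies to $A$ and $\psi^*$, and a thread yields the required class.
\end{proof}

As in~\cite{GH17}, a \emph{Borel} class of plays is one given by a code, which is a countable well-founded tree describing how it is built by complements and countable unions from a sequence of open classes. A sentence is $\Pi^1_2$ if it has the form $\forall Z\,\exists B\,\psi$ with $\psi$ first-order.

\begin{theorem}\label{Theorem.Borel}
Let $\theta$ be a $\Pi^1_2$ sentence which \ZFC\ proves to hold in $\seq{V_\kappa,{\in},V_{\kappa+1}}$ for every inaccessible $\kappa$. Then $\GBC+{}$``$\Ord$ is threadable'' proves $\theta$. In particular, this theory proves that every Borel class game is determined. It also proves $\Con(\KM)$ and every $\Pi^1_2$ theorem of \KM.
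\end{theorem}

\begin{proof}
Each $L[a]$ satisfies \ZFC, and so the hypothesis of theorem~\ref{Theorem.Lifting} holds for the matrix of $\theta$ and every $Z$. Since plays are sets, it is a first-order property of a class $B$ and a Borel code $Z$ that $B$ is a winning strategy in the coded game. So Borel determinacy for class games is a $\Pi^1_2$ sentence. If $\kappa$ is inaccessible, then every $\omega$-sequence from $V_\kappa$ lies in $V_\kappa$, and a Borel class game of $\seq{V_\kappa,{\in},V_{\kappa+1}}$ is an actual Borel game with moves in $V_\kappa$. It is determined by Martin's theorem~\cite{Mar85}. For the last assertion, this structure satisfies both \KM\ and $\Con(\KM)$.
\end{proof}

\section{The strength of maximal determinacy}

When every set is constructible, the inner models of theorem~\ref{Theorem.Lifting} are all equal to $V$, and our implications reverse.

\begin{theorem}\label{Theorem.L}
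In $\GBC+V=L$, the following are equivalent.
\begin{enumerate}
 \item $\Ord$ is weakly compact.
 \item Maximal determinacy.
 \item $\Ord$ is threadable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $1\to2\to3$ hold by theorems~\ref{Theorem.Strategic} and~\ref{Theorem.Threading}. Assume (3), and let $T$ be an $\Ord$-tree. Let $Z$ code $T$, its height function, and the club $D$ of limit ordinals $\lambda$ with $T\cap V_\lambda=T_{<\lambda}$. Let $\psi$ assert that if $D$ is unbounded, then $B$ is a branch meeting every level of $T$. At an inaccessible $\lambda\notin D$, any $B$ satisfies $\psi$. At $\lambda\in D$, take for $B$ the predecessors of a node on level $\lambda$. This set lies in $L$, and hence in every $L[a]$. So $T$ has a cofinal branch by theorem~\ref{Theorem.Lifting}.
\end{proof}

In particular, threadability is strictly stronger than Borel determinacy for class games, as one sees at the least inaccessible cardinal of $L$, if there is one.

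Let $\Phi$ be the scheme asserting, for each standard $n$, that there is an $n$-Mahlo cardinal $\kappa$ with $V_\kappa\prec_{\Sigma_n}V$. Enayat~\cite{Ena04} proved that the first-order consequences of $\GBC+{}$``$\Ord$ is weakly compact'' are exactly the theorems of $\ZFC+\Phi$.

\begin{theorem}\label{Theorem.Equiconsistent}
The following theories are equiconsistent.
\begin{enumerate}
 \item $\GBC+{}$``$\Ord$ is weakly compact.''
 \item $\GBC+{}$maximal determinacy.
 \item $\GBC+{}$``$\Ord$ is threadable.''
 \item $\ZFC+\set{\text{there is an $n$-Mahlo cardinal}\mid n\in\omega}$.
\end{enumerate}
If $V=L$ is added to any of the first three, its first-order consequences are exactly the theorems of $\ZFC+V=L+\Phi$.
\end{theorem}

\begin{proof}
We know that (1) implies (2) and that (2) implies (3). Working in (3), equip $L$ with its \emph{amenable} classes, those $X\of L$ with $X\cap L_\alpha\in L$ for all $\alpha$. This is a model of \GBC. Replacement is inherited from $V$, and $L$ has a definable well-order. For comprehension, a formula with amenable class parameters $\vec X$ reflects from $\seq{L,{\in},\vec X}$ to arbitrarily large structures $\seq{L_\alpha,{\in},\vec X\cap L_\alpha}$. These belong to $L$, and so the class defined by the formula is amenable.

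A coherent sequence of this model is a coherent sequence in $V$, so it has a thread $C$. The thread is amenable, since $C\cap\lambda=C_\lambda\in L$ at each of its limit points. Thus the model satisfies (3) and $V=L$, and by theorem~\ref{Theorem.L} it satisfies (1).

By Enayat's theorem, (1) is equiconsistent with $\ZFC+\Phi$. This theory implies (4). Conversely, if $\kappa$ is $(n+1)$-Mahlo, then $V_\kappa$ satisfies \ZFC\ and the instances of $\Phi$ up to $n$, and so the consistency of (4) gives that of $\ZFC+\Phi$ by compactness. The final assertion follows from Enayat's theorem and theorem~\ref{Theorem.L}.
\end{proof}

Some hypothesis such as $V=L$ is needed in theorem~\ref{Theorem.L}. We show this by Kunen's method of destroying and then restoring weak compactness~\cite{Kun78}. For related arguments about threads, see~\cite{HL17}.

\begin{theorem}\label{Theorem.Separations}
If a weakly compact cardinal is consistent with \ZFC, then over \KM\ maximal determinacy does not imply that $\Ord$ is weakly compact, and the threadability of $\Ord$ does not imply maximal determinacy.
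\end{theorem}

\begin{proof}
We use the following standard facts; see~\cite{Kun78,Cum10}. After a preparatory forcing, we may assume that $\kappa$ is inaccessible and that $\Add(\kappa,1)$ forces it to be weakly compact. Let $\mu$ be $\omega$ or $\omega_1$. Let $\mathbb S$ add by initial segments a set $E\of\kappa$ of ordinals of cofinality $\mu$ which is nonstationary in every smaller ordinal of uncountable cofinality. This forcing adds no sequences of length less than $\kappa$, and $E$ is stationary in $V[E]$. In $V[E]$, let $\mathbb T$ add a club disjoint from $E$ by closed initial segments. In both $\mathbb S*\mathbb T$ and $\mathbb S*(\mathbb T\times\mathbb T)$, the conditions whose coordinates are ground-model objects of a common length form a dense ${<}\kappa$-closed set of size $\kappa$. So both are equivalent to $\Add(\kappa,1)$.

Consider the model $\seq{V_\kappa,{\in},V_{\kappa+1}}$ of $V[E]$. It satisfies \KM. Its $\Ord$ is not weakly compact, since $E$ does not reflect, but becomes so after forcing with $\mathbb T$, which does not change $V_\kappa$.

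Suppose that $\mu=\omega_1$, so that $\mathbb T$ is countably closed. By theorem~\ref{Theorem.Strategic}, a locally determined game of our model is determined after forcing with $\mathbb T$. Let some condition force that $\dot\sigma$ is winning for a particular player. In $V[E]$, that player can strengthen the condition at each turn to decide the move of $\dot\sigma$, and make that move. A lower bound of these conditions forces that the play accords with $\dot\sigma$, and so the play is a win. Thus maximal determinacy holds.

Suppose that $\mu=\omega$. A coherent sequence of our model acquires a thread in each of two mutually generic extensions by $\mathbb T$. Since $\kappa$ is regular in their common extension, the two threads have unboundedly many common limit points, and so they are equal. The thread therefore lies in $V[E]$, and $\Ord$ is threadable.

In this model, consider the game in which the players build an increasing sequence of ordinals, and player I wins if its supremum is in $E$. If $\lambda<\kappa$ has uncountable cofinality, player II wins the truncation at $\lambda$ by playing in a club disjoint from $E$. If $\lambda$ has cofinality $\omega$, either player can make the supremum equal to $\lambda$, and one of them wins by doing so. So the game is locally determined. Against a winning strategy in the whole game, however, the opponent could make the supremum any closure point of the strategy having cofinality $\omega$. There are such points in $E$, because $E$ is stationary, and outside $E$, because $E$ does not reflect. So the game is not determined.
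\end{proof}

\section{Questions}

Theorem~\ref{Theorem.Equiconsistent} identifies the first-order consequences of maximal determinacy only under $V=L$. What are they in general? The principle gives $n$-Mahlo cardinals in $L$; does it imply that there is an inaccessible cardinal in $V$? Theorem~\ref{Theorem.Lifting} lifts those strategies that can be found in the models $L[a]$. If $\Ord$ is threadable and there is a proper class of measurable cardinals, must class games be determined whose payoff comes from closed classes by the Suslin operation? Is there a similar result for projective payoffs and Woodin cardinals? Finally, theorem~\ref{Theorem.Definable} needs no global well-order, while theorem~\ref{Theorem.Suslin} uses one throughout. Does every model of \ZFC\ have a definable $\Ord$-Suslin tree?

\end{document}
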